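\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\def\e{\varepsilon}
\def\D{\mathcal{D}}
\def\R{\mathbb{R}}
\def\Div{\textup{div}\,}
\def\half{\frac{1}{2}}

\begin{document}

\title{On the obstacle problem for the gradient flow\\
of the mass of the divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Briani, Chambolle, Novaga and Orlandi showed that the $L^2$-gradient flow of
the total mass of the divergence is obtained, at each time, by solving a
single double obstacle problem. We give a short direct proof, for every
initial datum in $L^2$ and every open set. It rests on the choice of one
competitor, and needs no time discretization, no comparison principle and no
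potential theory.
\end{abstract}

\section{Introduction}

The subject of this note is the gradient flow in $L^2(A;\R^N)$ of
\begin{equation}\label{divu}
\D(u)\ =\ \int_A|\Div u|\ :=\
\sup\left\{-\int_A u\cdot\nabla\zeta\,dx\ :\
\zeta\in C_c^\infty(A),\ |\zeta|\le 1\right\},
\end{equation}
where $A$ is an open subset of $\R^N$. The flow has the form $u_t=\nabla v$
with $|v|\le 1$. The main result of Briani, Chambolle, Novaga and
Orlandi~\cite[Theorem~1]{BCNO} is that $w(t)=\int_0^t v(s)\,ds$ solves an
obstacle problem with the constant obstacles $\pm t$. This links the flow to
the variational formulation of the Hele-Shaw problem~\cite{ElJa,Gu}.

We know of two proofs. The original one replaces the flow by the implicit
Euler scheme and dualizes each step. It then proves a comparison principle
between obstacle problems at consecutive levels, identifies the iterates by
induction, and lets the time step go to zero. The second proof is part of
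the spectral theory of Bungert, Burger, Chambolle and Novaga~\cite{BBCN},
which extends the finite-dimensional results of~\cite{BGMEC}. They show that
the flow of a one-homogeneous functional coincides with its resolvent if the
subgradients of minimal norm are nonlinear eigenvectors, and they verify this
condition for $\D$.

The proof given here reduces the theorem to a remark on the interval
$[-1,1]$: if we move a point $v$ away from another point $\zeta$, by at most
their distance, and truncate, then the opposite displacement also stays in the
interval. Applied pointwise, this produces a new subgradient of $\D$ from a
given one, and the eigenvector inequality follows by comparing their norms
(Lemma~\ref{key}). One differentiation in time then gives the theorem. We never
approximate the flow or solve an auxiliary problem, and we never look at the
measure $\Div u$.

Our contribution is the proof of Lemma~\ref{key}. Its statement is the
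eigenvector condition of~\cite[Section~3]{BBCN}. The way we conclude, by
showing that earlier subgradients persist and then averaging them, is the idea
of~\cite{BGMEC} and~\cite[Section~4]{BBCN}. The use of truncations to lower a
Dirichlet integral is classical~\cite{BD}. As we recall it (we have not
rechecked that section), the verification of the eigenvector condition
in~\cite[Section~5]{BBCN} starts from the pointwise description of
$\partial\D$ in~\cite[Lemma~3.1]{BCNO}, which depends on capacity theory.
No result of these three papers is used below.

Section~\ref{secgrad} fixes the setting and recalls the textbook facts on
gradient flows which we need. The whole proof is in Section~\ref{secobst}.
In Section~\ref{secex} we apply it to two examples.

\section{Gradient flow}\label{secgrad}

The functional $\D$ is convex and lower semicontinuous on $L^2(A;\R^N)$, and
it is finite on the dense subspace $C_c^\infty(A;\R^N)$. The following
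statement holds for any functional with these properties on a Hilbert
space~\cite[Theorems~3.1 and~3.2]{Brezis}.

\begin{proposition}\label{propflow}
For each $u_0\in L^2(A;\R^N)$ there is a unique continuous curve
$u:[0,+\infty)\to L^2(A;\R^N)$, locally Lipschitz in $(0,+\infty)$, such that
$u(0)=u_0$ and $u_t\in-\partial\D(u)$ for a.e.~$t$. The function
$t\mapsto\D(u(t))$ is locally Lipschitz in $(0,+\infty)$ and, for a.e.~$t$,
\begin{itemize}
\item[\textup{(a)}] $-u_t$ is the element of least norm of $\partial\D(u(t))$;
\item[\textup{(b)}] $\displaystyle\frac{d}{dt}\D(u(t))=-\int_A|u_t|^2\,dx$.
\end{itemize}
\end{proposition}

\begin{remark}\textup{
Both (a) and (b) are instances of the chain rule. Let $t$ be a time at which
$u$ and $\D(u)$ are differentiable and the equation holds, and let
$q\in\partial\D(u(t))$. The function
$r\mapsto\D(u(r))-\int_A q\cdot u(r)\,dx$ is minimal at $r=t$, so that
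$\frac{d}{dt}\D(u)=\int_A q\cdot u_t\,dx$. Taking $q=-u_t$ gives (b), and
then the Cauchy--Schwarz inequality gives (a).}
\end{remark}

\subsection{Dual formulation}

This subsection only sets up the objects which appear in the theorem, as
in~\cite{BCNO}. When $A$ is bounded, $H^1_0(A)$ has its usual meaning;
for unbounded $A$ see Remark~\ref{remunb}. We let
\[
C=\{\zeta\in H^1_0(A)\,:\,|\zeta|\le 1\textrm{ a.e.}\},\qquad
Tz=\max\{-1,\min\{z,1\}\},
\]
and we recall that
\begin{equation}\label{trunc}
Tz\in C\quad\textrm{and}\quad|\nabla Tz|\le|\nabla z|\ \textrm{ a.e.,}
\qquad\textrm{for all }z\in H^1_0(A).
\end{equation}
By truncation and mollification, the test functions in~\eqref{divu} are dense
in $C$. Hence $\D$ is the support function of the convex set
$\{-\nabla\zeta:\zeta\in C\}$. This set is closed in $L^2$, because a
sequence in $C$ with gradients bounded in $L^2$ has a subsequence converging
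weakly in $H^1_0(A)$ to an element of $C$. Therefore
$\partial\D(u)=\{-\nabla v:v\in F(u)\}$, where
\[
F(u)\ =\ \left\{v\in C\,:\,\int_A u\cdot\nabla v\,dx\le
\int_A u\cdot\nabla\zeta\,dx\ \textrm{ for all }\zeta\in C\right\}.
\]
The set $F(u)$ is closed and convex, and the value of
$\int_A u\cdot\nabla v\,dx$ on it is $-\D(u)$. The flow thus reads
\begin{equation}\label{eqdiv}
u_t=\nabla v(t),\quad v(t)\in F(u(t))\quad\textrm{for a.e. }t>0,
\qquad u(0)=u_0,
\end{equation}
with $v$ measurable in time. We set
\[
w(t)=\int_0^t v(s)\,ds,\qquad\textrm{so that }|w(t)|\le t.
\]
For $0<\delta<t$, the function $\int_\delta^t v(s)\,ds$ lies in $H^1_0(A)$,
has gradient $u(t)-u(\delta)$, and differs from $w(t)$ by at most $\delta$.
Since $u$ is continuous at $0$, we obtain
\begin{equation}\label{eqw}
w(t)=\lim_{\delta\to0}\int_\delta^t v(s)\,ds\ \textrm{ in }H^1_0(A),
\qquad u(t)=u_0+\nabla w(t).
\end{equation}

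\begin{remark}\label{remunb}\textup{
On an unbounded set one cannot require $v\in L^2(A)$ in~\eqref{eqdiv}: for
$A=\R$ and $u_0=\chi_{(0,1)}$, one has $u_t=-2\chi_{(0,1)}$ when $t<1/2$.
We therefore understand $H^1_0(A)$ as the completion of $C_c^\infty(A)$ for
the norm $(\int_A(|\nabla z|^2+e^{-|x|}z^2)\,dx)^{1/2}$. This is the usual
space if Poincar\'e's inequality holds in $A$. It always contains the usual
space, so no competitor is lost in Theorem~\ref{main}. As the weight is
integrable, all that was said above remains true. If $v(t)$ is not determined
by its gradient, any measurable choice will do, for instance the one of least
norm.}
\end{remark}

\section{The obstacle problem}\label{secobst}

We start with a property of the subgradient of least norm. Note that the
function $\zeta$ below ranges over all of $C$, and not only over $F(u)$.

\begin{lemma}\label{key}
Let $u\in L^2(A;\R^N)$, and let $v$ minimize the Dirichlet integral in
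$F(u)$. Then
\[
\int_A\nabla v\cdot\nabla(v-\zeta)\,dx\ \ge\ 0
\qquad\textrm{for all }\zeta\in C.
\]
\end{lemma}

\begin{proof}
For $0<\e\le1$, let
\[
\eta\ =\ T\big(v+\e(v-\zeta)\big)\ \in\ C.
\]
Since $|v|\le1$, at almost every point $\eta$ lies between $v$ and
$v+\e(v-\zeta)$. Its reflection $2v-\eta$ then lies between $v$ and
$(1-\e)v+\e\zeta$, so that $2v-\eta\in C$. Using $2v-\eta$ as a test function
in the definition of $F(u)$, we get
$\int_A u\cdot\nabla\eta\,dx\le\int_A u\cdot\nabla v\,dx$. Hence
$\eta\in F(u)$. By the minimality of $v$ and~\eqref{trunc},
\[
\int_A|\nabla v|^2\,dx\ \le\ \int_A|\nabla\eta|^2\,dx\ \le\
\int_A|\nabla v+\e\nabla(v-\zeta)|^2\,dx.
\]
We expand the last square, divide by $\e$ and let $\e\to0$.
\end{proof}

\begin{theorem}[\cite{BCNO}]\label{main}
Let $u_0\in L^2(A;\R^N)$ and let $(u,v)$ satisfy~\eqref{eqdiv}. For every
$t\ge0$, the function $w(t)=\int_0^t v(s)\,ds$ is a solution of
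\begin{equation}\label{obst}
\min\left\{\half\int_A|u_0+\nabla z|^2\,dx\ :\
z\in H^1_0(A),\ |z|\le t\textrm{ a.e.}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
There is nothing to prove for $t=0$. Given $\zeta\in C$, consider for $t>0$
\[
g(t)\ =\ \D(u(t))+\int_A u(t)\cdot\nabla\zeta\,dx.
\]
This function is locally Lipschitz and nonnegative, and it vanishes exactly
when $\zeta\in F(u(t))$. By Proposition~\ref{propflow}(a), Lemma~\ref{key}
applies to $v(t)$ for a.e.~$t$. Together with (b), it gives
\[
g'(t)\ =\ -\int_A\nabla v(t)\cdot\nabla(v(t)-\zeta)\,dx\ \le\ 0.
\]
So $g$ stays equal to zero once it vanishes, that is,
\begin{equation}\label{nested}
F(u(s))\ \subseteq\ F(u(t))\qquad\textrm{for }0<s\le t.
\end{equation}
In particular $v(s)\in F(u(t))$ for a.e.~$s\in(0,t)$. The closed convex set
$F(u(t))$ then contains the averages of $v$ over $(\delta,t)$ and,
by~\eqref{eqw}, their limit $w(t)/t$. This means that
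$\int_A u(t)\cdot\nabla(z-w(t))\,dx\ge0$ for every $z$ admissible
in~\eqref{obst}. Writing $u_0+\nabla z=u(t)+\nabla(z-w(t))$, we conclude that
\[
\int_A|u_0+\nabla z|^2\,dx\ \ge\ \int_A|u(t)|^2\,dx
\ =\ \int_A|u_0+\nabla w(t)|^2\,dx.\qedhere
\]
\end{proof}

The same lines give the other form of the result, stated
in~\cite[Remark~3.2]{BCNO}.

\begin{corollary}\label{corres}
For $t>0$, the only minimizer of
$y\mapsto\D(y)+\frac{1}{2t}\int_A|y-u_0|^2\,dx$ in $L^2(A;\R^N)$ is $u(t)$.
\end{corollary}

\begin{proof}
Since $w(t)/t\in F(u(t))$, we have $(u_0-u(t))/t\in\partial\D(u(t))$. This is
the optimality condition for the strictly convex functional in the statement.
\end{proof}

\begin{remark}\textup{
The only step specific to $\D$ is Lemma~\ref{key}. The rest of the argument
applies to general one-homogeneous convex functionals, for which
Corollary~\ref{corres} may fail. It does fail for the total variation on some
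graphs~\cite{KSS}.}
\end{remark}

\section{Examples}\label{secex}

\subsection{The total variation on an interval}

If $N=1$ and $A=(a,b)$ is bounded, $\D$ is the total variation. Let $U_0$ be
a primitive of $u_0$. By Theorem~\ref{main}, $U_0+w(t)$ has least Dirichlet
integral among the functions which agree with $U_0$ at $a$ and $b$ and stay
within distance $t$ of it. In other words it is the taut string, and its
derivative is $u(t)$. By Corollary~\ref{corres}, $u(t)$ is also the
Rudin--Osher--Fatemi minimizer with parameter $t$, so these minimizers form a
semigroup. See~\cite{Overgaard} for a proof of the last fact based on the
Lewy--Stampacchia inequality.

\subsection{Diagonally dominant matrices}

The proof of Lemma~\ref{key} uses only one property of the Dirichlet
integral: it is a quadratic form which $T$ does not increase. Consider for
instance $J(u)=\sum_{i=1}^m|(Bu)_i|$ on $\R^n$, where $B$ is an $m\times n$
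matrix such that $M=BB^{\top}$ satisfies $M_{ii}\ge\sum_{j\ne i}|M_{ij}|$ for
all $i$. We take $C=[-1,1]^m$ and replace $-\nabla$ by $B^{\top}$. We have
\[
|B^{\top}z|^2\ =\ \sum_{i<j}|M_{ij}|\big(z_i+\textup{sign}(M_{ij})z_j\big)^2
+\sum_i\Big(M_{ii}-\sum_{j\ne i}|M_{ij}|\Big)z_i^2.
\]
As $T$ is odd and $1$-Lipschitz, applying it to each component of $z$
increases none of these terms. Section~\ref{secobst} then carries over
unchanged, and shows that the flow of $J$ coincides with its resolvent, a
result of~\cite{BGMEC}.

\end{document}
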